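\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}} (restatement).\ \itshape}{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ldpp}{\ell^*_{\mathrm{DPP}}}
\newcommand{\lsr}{\ell^*_{\mathrm{SR}}}
\newcommand{\ldiag}{\ell_{\mathrm{diag}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

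\title{Maximum Likelihood Learning of DPPs Is Approximation Resistant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A determinantal point process (DPP) models random sets whose elements repel each other. Grigorescu, Juba, Wimmer and Xie (COLT 2022) proved that the optimal log likelihood of a DPP on $N$ elements is NP-hard to approximate within a ratio of $1+\Omega(1/\log^9N)$. Their analysis also shows that the diagonal kernel, which models no repulsion at all, is within one nat per observed item of optimal. It remained open whether an efficient algorithm can recover any fixed part of that nat.

We prove that none can, unless $\mathrm{P}=\mathrm{NP}$. For training sets of $k$-element subsets, with $k$ a large even constant, it is NP-hard to distinguish data on which a DPP improves on the diagonal kernel by $k-2$ nats per subset from data on which no DPP improves on it by more than $k^{15/16}$. This determines the approximation threshold when every element has frequency $O(1/N)$: it is $1+(1\pm o(1))/\log N$. The hardness persists when the learner may output any strongly Rayleigh distribution in place of a DPP. Under randomized reductions, the gap for DPPs extends to subsets of size $N^{1-c}$, for every $c>0$.

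The reduction is from $2$-to-$1$ games. Its analysis has two new ingredients: a potential function that bounds the advantage of a negatively dependent model by the predictability of the next item, and a level-one inequality for stable polynomials.
\end{abstract}

\tableofcontents

\section{Introduction}

A determinantal point process on $[N]=\{1,\dots,N\}$ is specified by a symmetric matrix $K$ with eigenvalues in $[0,1]$, its \emph{marginal kernel}. A random set $Y$ from the process contains a given set $S$ with probability $\det K_S$. The diagonal of $K$ says how often each element appears, and the off-diagonal entries say which elements avoid each other. This repulsion is the reason DPPs are used to model diverse selections in summarization, search and recommendation~\cite{KT12}.

\paragraph{Maximum likelihood estimation.}
The usual way to fit $K$ is to minimize the average negative log likelihood of a training set, which we call the \emph{loss}. In practice this is done by local search~\cite{GKFT14,MS15}. Kulesza~\cite{Kul12} conjectured that the problem is NP-hard. Grigorescu, Juba, Wimmer and Xie~\cite{GJWX22} proved the conjecture, and ruled out an approximation ratio of $1+\Omega(1/\log^9N)$.

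They also analyzed a simple algorithm: put the empirical frequencies on the diagonal and zeros elsewhere. If no frequency exceeds $p$, this \emph{diagonal kernel} has ratio at most $1+1/\log(1/p)$. Their hard instances have $p=O(1/N)$, where the ratio is $1+(1+o(1))/\log N$. They asked for the gap between their algorithm and their hardness result to be closed.

The question is clearest in additive form. On training subsets of size $k$, the diagonal kernel has loss at most $k$ above the optimum. Everything that repulsion can contribute lies in this interval of length $k$. The hardness result of~\cite{GJWX22} covers a part of the interval of relative length $\Theta(1/\log^8N)$. It is therefore consistent with an efficient algorithm that always recovers $99\%$ of the benefit of repulsion.

\subsection{Our results}

We show that hardness covers essentially the whole interval. In the language of constraint satisfaction~\cite{Has01}, the problem is \emph{approximation resistant}: the trivial algorithm is optimal.

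The result holds for a class of models much larger than DPPs. A distribution on sets is \emph{strongly Rayleigh} if its generating polynomial is stable. This class, introduced in~\cite{BBL09}, is a standard formalization of negative dependence. It contains real and complex Hermitian DPPs, fixed-size DPPs, and the laws obtained from these by symmetric exclusion dynamics.

\begin{theorem}[Informal statement of the main theorem]
For every $\eps>0$ there is a $k$ for which the following task is NP-hard. Given a training set of $k$-element subsets on which some DPP improves on the diagonal kernel by $(1-\eps)k$, find any strongly Rayleigh distribution that improves on it by $\eps k$.
\end{theorem}

Thus the algorithm of~\cite{GJWX22} is optimal on data with frequencies $O(1/N)$, including the constant in its ratio. The exponent $9$ in their lower bound becomes $1$. Moreover, the improvement of the best DPP over the diagonal kernel cannot be approximated within any constant factor.

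The phenomenon is not limited to small subsets.

\begin{theorem}[Informal statement for large subsets]
Let $c,\eps>0$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient algorithm finds a DPP with loss within $(1-\eps)k$ of optimal, even if the subsets have size $k\ge N^{1-c}$.
\end{theorem}

\begin{remark}
Our ratios are at least $1$, so a ratio $r$ here is a $1/r$-approximation in the convention of~\cite{GJWX22}. Some restriction on the learner's output is necessary for any hardness result of this kind, because the empirical distribution is itself a polynomial-size model of optimal loss. We do not determine the best ratio for data with constant frequencies; see Section~\ref{sec:discussion}.
\end{remark}

\subsection{Our approach and techniques}

Suppose the ground set is colored with $k$ colors and every training subset contains each color once. The DPP that picks one element of each color then gains the full $k$ nats over the diagonal kernel. This link with rainbow coloring also underlies~\cite{GJWX22}. We build such data from a $2$-to-$1$ game, using long codes over the alphabet $[k]$. The work lies in showing that, when the game has small value, no model gains more than $o(k)$. A kernel may have any rank and need not resemble a coloring, and a general strongly Rayleigh distribution has no kernel at all. We make no attempt to round a model to a coloring.

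\paragraph{A potential function.}
We reveal a training subset two items at a time, and track the logarithm of a derivative of the generating polynomial. This bounds the gain of the model by a sum of terms, one for each step. Each term measures how much the revealed items bias the next item. The bias is measured in the norm given by the Hessian of the log generating polynomial. The key estimate is that conditioning the model on $i$ items changes its predictions by at most $\sqrt i$ in the dual norm. Hence a bias of size $o(1/\sqrt k)$ is useless.

\paragraph{A level-one inequality.}
In our data, the squared bias is $O(1/k)$ times the level-one weight of a vector-valued function on the long code, plus smaller terms. We need this weight to be $o(1)$ unless some coordinate is influential. That is false for general functions into a Hilbert space. We prove it for the functions that arise from stable polynomials, by a fourth moment argument. Every pointwise inequality in the argument involves only two directions. The Helton--Vinnikov theorem therefore turns it into an inequality between two symmetric matrices.

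\subsection{Related work}

\paragraph{Learning DPPs.}
The closest work is~\cite{GJWX22}. From it we take the comparison with the diagonal kernel and the fact that an optimal model matches the empirical frequencies, which goes back to~\cite{BMRU17}. Anzai and Hino~\cite{AH26} show that the diagonal kernel is an optimal DPP when the data is weakly positively associated. Our data is not of that type, since many pairs of elements never occur together. Urschel, Brunel, Moitra and Rigollet~\cite{UBMR17} recover the kernel under structural assumptions when the data is drawn from a DPP. Our theorems concern arbitrary data.

\paragraph{Hardness of coloring and of agnostic learning.}
Reducing $2$-to-$1$ games to coloring through long codes, with a coupling that has uniform marginals on pairs of colors, is due to Dinur, Mossel and Regev~\cite{DMR09}. Guruswami and Sinop~\cite{GS13} used this approach for Max $k$-Colorable Subgraph, building on~\cite{KKMO07}. Our reduction is a $k$-query relative of theirs, and our decoding of influential coordinates is standard. The form of our theorem, with a simple benchmark and a much larger hypothesis class, parallels the hardness of learning monomials by halfspaces~\cite{FGRW12}. We use only the $2$-to-$1$ Games Theorem with imperfect completeness. We do not rely on the recently announced version with perfect completeness~\cite{OAI26}.

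\paragraph{Stable polynomials.}
Song and Zhang~\cite{SZ20} used the Helton--Vinnikov theorem to transfer matrix moment bounds to hyperbolic polynomials, and we use it in the same spirit. Scalar level-one inequalities are classical; see~\cite[Chapter~5]{OD14}. Revealing the items in order is reminiscent of Radhakrishnan's proof of Bregman's theorem~\cite{Rad97}.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the results formally, gives the reduction, and derives the main theorem from a completeness theorem and a soundness theorem. Section~\ref{sec:completeness} proves completeness. Sections~\ref{sec:stable} and~\ref{sec:levelone} develop the tools for stable polynomials. Section~\ref{sec:bias} bounds the bias of the next item, and Section~\ref{sec:soundness} proves soundness. Section~\ref{sec:large} treats large subsets. Section~\ref{sec:discussion} lists open problems.

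\section{Maximum likelihood learning and the main hardness result}\label{sec:main}

\subsection{Preliminaries}

Logarithms are natural. We write $\one$ for the all-ones vector and $\be_a$ for a standard basis vector. Inequalities between vectors are entrywise. The letter $C$ and the notation $O(\cdot)$ denote absolute constants.

\paragraph{Strongly Rayleigh distributions.}
The generating polynomial of a distribution $\mu$ on subsets of $[N]$ is $g(z)=\sum_X\mu(X)\prod_{a\in X}z_a$. A polynomial is \emph{stable} if it has no zero at which every variable has positive imaginary part. We call $\mu$ \emph{strongly Rayleigh} (SR) if $g$ is stable. We write $\partial^S=\prod_{a\in S}\partial_a$. The DPP with marginal kernel $K$ is denoted $\cP_K$. It satisfies $\cP_K(X)=|\det(K-I_{\bar X})|$, where $I_{\bar X}$ is the diagonal indicator matrix of the complement of $X$.

\begin{fact}[\cite{BBL09}]\label{fact:sr}
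\leavevmode
\begin{enumerate}
\item[(i)] Every DPP is SR.
\item[(ii)] The SR property is preserved by limits, by restriction to part of the ground set, by conditioning on the presence or absence of an element, and by reweighting $\mu(X)$ by $\prod_{a\in X}w_a$ with $w>0$. A partial derivative of a stable polynomial is stable or zero.
\item[(iii)] If $Y$ has an SR law, then $\Pr[X\subseteq Y]\le\prod_{a\in X}\Pr[a\in Y]$ for every $X$.
\item[(iv)] If $g$ is stable with nonnegative coefficients, then its homogenization is hyperbolic in every strictly positive direction. In particular, $s\mapsto g(z+sx)$ has only real zeros for all $z>0$ and $x\in\R^N$.
\end{enumerate}
\end{fact}

\begin{fact}[Helton--Vinnikov~\cite{HV07}; see also~\cite{LPR05}]\label{fact:hv}
Let $q\in\R[s,t]$ satisfy $q(0,0)=1$, and suppose that its restriction to every real line through the origin has only real zeros. Then $q(s,t)=\det(I+sA+tB)$ for some real symmetric matrices $A$ and $B$.
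\end{fact}

\paragraph{Functions on product spaces.}
A vector-valued function $F$ on a product probability space has a Hoeffding (Efron--Stein) decomposition $F=\sum_QF_Q$, indexed by sets $Q$ of coordinates. The component $F_Q$ depends only on the coordinates in $Q$ and has mean zero in each of them. Distinct components are orthogonal in expectation with respect to every bilinear form. The \emph{level-one components} are $F_j(c)=\E[F(\omega)\mid\omega_j=c]-\E F$.

\paragraph{$2$-to-$1$ games.}
A $2$-to-$1$ game $\Gamma$ has a biregular bipartite multigraph with sides $U$ and $V$, and alphabets $[L]$ and $\Sigma$. Each edge $e=(u,v)$ carries a map $\pi_e:\Sigma\to[L]$ under which every point has at most two preimages. A labeling $\Lambda$ assigns elements of $[L]$ to $U$ and elements of $\Sigma$ to $V$. It satisfies $e$ if $\pi_e(\Lambda(v))=\Lambda(u)$. The value $\val(\Gamma)$ is the largest fraction of edges satisfied by a labeling.

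\begin{fact}[$2$-to-$1$ Games Theorem~\cite{KMS17,DKKMS18a,DKKMS18b,KMS23}]\label{fact:games}
For every $\delta>0$ it is NP-hard to distinguish $\val(\Gamma)\ge1-\delta$ from $\val(\Gamma)\le\delta$, for $2$-to-$1$ games whose alphabet sizes are bounded in terms of $\delta$.
\end{fact}

For the unweighted biregular form used here, see~\cite[Theorem~2.1]{KM26}.

\subsection{Maximum likelihood learning}

A training set is a list $\cS=(X_1,\dots,X_m)$ of subsets of $[N]$. The loss of a distribution $\mu$ is
\[
\ell(\mu)=-\frac1m\sum_{t=1}^m\log\mu(X_t).
\]
Let $\ldpp$ and $\lsr$ be the optimal losses over DPPs and over SR distributions. Let $p_a$ be the fraction of the subsets that contain $a$. Let $\ldiag$ be the loss of the kernel $\mathrm{diag}(p_1,\dots,p_N)$, and put
\[
H=\sum_ap_a\log(1/p_a).
\]
The next two statements are proved for DPPs in~\cite{GJWX22}. We give the short proofs for SR distributions.

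\begin{lemma}\label{lem:marginals}
The value $\lsr$ is attained, and every minimizer $\mu$ has $\Pr_{Y\sim\mu}[a\in Y]=p_a$ for all $a$.
\end{lemma}

\begin{proof}
The SR distributions form a compact set. The loss is lower semicontinuous, and it is finite at the uniform distribution. So a minimizer $\mu$ exists. Reweight $\mu$ by $e^h$ on the sets containing $a$. The result is SR and has loss $\ell(\mu)-hp_a+\log\E_{Y\sim\mu}e^{h\one[a\in Y]}$. The derivative of this expression at $h=0$ must vanish.
\end{proof}

\begin{prop}\label{prop:range}
Every training set satisfies $H\le\lsr\le\ldpp\le\ldiag\le H+\sum_ap_a$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:marginals} and Fact~\ref{fact:sr}(iii), an optimal SR distribution has $\mu(X)\le\prod_{a\in X}p_a$. This gives the first inequality. The next two are inclusions of classes. Finally, $\ldiag=H-\sum_a(1-p_a)\log(1-p_a)$, and $-(1-x)\log(1-x)\le x$.
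\end{proof}

Call a training set \emph{$k$-uniform} if every subset has size $k$ and every element has frequency $p=k/N$. Then $H=k\log(N/k)$, and all the losses in Proposition~\ref{prop:range} lie in $[H,H+k]$. The main theorem says that the two ends of this interval cannot be told apart.

\begin{theorem}[Main]\label{thm:main}
For every sufficiently large even integer $k$, it is NP-hard to distinguish the following cases for a $k$-uniform training set on $N\ge k^3$ elements.
\begin{description}
\item[Yes:] $\ldpp\le H+1$.
\item[No:] $\lsr\ge H+k-k^{15/16}$.
\end{description}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $\eps>0$ and let $k$ be a sufficiently large even integer. On $k$-uniform training sets, each of the following tasks is NP-hard.
\begin{enumerate}
\item[(a)] Approximating $\ldpp$ within the ratio $1+(1-\eps)/\log(1/p)$, and hence within $1+(1-\eps)/\log N$.
\item[(b)] Finding an SR distribution of loss at most $\ldpp+(1-\eps)k$, in any representation that allows its probabilities to be computed within a factor $2$ in polynomial time.
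\item[(c)] Approximating $\ldiag-\ldpp$ within a factor $1/\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
The ratio between the two thresholds of Theorem~\ref{thm:main} is $1+(k-k^{15/16}-1)/(k\log(1/p)+1)$, which gives (a). For (b), in the Yes case the output has loss at most $H+1+(1-\eps)k$. In the No case every SR distribution has loss at least $H+k-k^{15/16}$. Evaluating the loss within $\log2$ separates the cases. For (c), the inequality $-(1-p)\log(1-p)\ge p-p^2$ gives $\ldiag\ge H+k-1$. So $\ldiag-\ldpp$ is at least $k-2$ in the Yes case and at most $k^{15/16}$ in the No case.
\end{proof}

By Proposition~\ref{prop:range}, the diagonal kernel achieves (a) and (b) with $\eps=0$. Both are therefore tight.

\begin{theorem}[Large subsets]\label{thm:large}
Let $c,\eps>0$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm distinguishes $\ldpp\le H+\eps k$ from $\ldpp\ge H+(1-\eps)k$ on $k$-uniform training sets with $k\ge N^{1-c}$.
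\end{theorem}

\subsection{Proof of the main theorem: an outline}\label{sec:reduction}

\paragraph{The reduction.}
Fix an even $k$ and put $n=k/2$. Let $\Gamma$ be a $2$-to-$1$ game. For each edge $e$, fix an injection $\iota_e:\Sigma\to[L]\times[2]$ whose first component is $\pi_e$. The ground set is
\[
V\times[k^3]\times[k]^\Sigma.
\]
We call the middle entry of an element its \emph{tag}. Tags serve only to keep the items of a subset distinct. Let $N$ be the size of the ground set, and let $p=k/N$.

A \emph{word} is a map $\omega:[L]\times[2]\to[k]$, viewed as $L$ pairs $\omega_r\in[k]^2$. A random subset $X$ is generated as follows.

\begin{enumerate}
\item Choose $u\in U$ uniformly. Choose $n$ independent uniform edges $e_i=(u,v_i)$ at $u$. Choose a uniform sequence of distinct tags $\theta_1,\dots,\theta_n$.
\item Choose independent uniform permutations $\sigma_1,\dots,\sigma_L$ of $[k]$.
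\item For each $i\in[n]$ and $r\in[L]$, let $c=\sigma_r(2i-1)$ and $c'=\sigma_r(2i)$. Independently for each $(i,r)$, set
\[
(\omega^i_r,\ \bar\omega^i_r)=
\begin{cases}
\big((c,c'),\ (c',c)\big)&\text{with probability }1-1/k,\\
\big((c,c),\ (c',c')\big)&\text{with probability }1/k.
\end{cases}
\]
\item Put $a_i=(v_i,\theta_i,\omega^i\circ\iota_{e_i})$ and $b_i=(v_i,\theta_i,\bar\omega^i\circ\iota_{e_i})$. Output $X=\{a_1,b_1,\dots,a_n,b_n\}$.
\end{enumerate}

The procedure chooses among equally likely outcomes. There are polynomially many of them when $k$ and $L$ are constants. Let $\cS_\Gamma$ list the output of every outcome, so that $\ell(\mu)=-\E\log\mu(X)$ on $\cS_\Gamma$.

The words $\omega^i$ and $\bar\omega^i$ differ in every coordinate, and different indices $i$ have different tags. So $|X|=k$. Each pair $\omega^i_r$ takes each value in $[k]^2$ with probability $1/k^2$, and so does $\bar\omega^i_r$. Hence each word is uniform and independent of step~1. By biregularity, each item is uniform on the ground set. Thus $\cS_\Gamma$ is $k$-uniform.

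\begin{theorem}[Completeness]\label{thm:completeness}
If $k$ is large and $\val(\Gamma)\ge1-k^{-3}$, then $\cS_\Gamma$ has $\ldpp\le H+1$.
\end{theorem}

\begin{theorem}[Soundness]\label{thm:soundness}
If $k$ is large and $\val(\Gamma)\le k^{-3}$, then $\cS_\Gamma$ has $\lsr\ge H+k-O(k^{14/15}\log k)$.
\end{theorem}

Here ``large'' means larger than an absolute constant, independent of $\Gamma$. Since $14/15<15/16$, Theorem~\ref{thm:main} follows from these two theorems and Fact~\ref{fact:games} with $\delta=k^{-3}$.

\section{A near-optimal kernel -- Proof of Theorem~\ref{thm:completeness}}\label{sec:completeness}

Let $\Lambda$ satisfy at least a $1-k^{-3}$ fraction of the edges. Give the element $(v,\theta,y)$ the color $y_{\Lambda(v)}$. Each of the $k$ color classes has $1/p$ elements.

If $e_i$ is satisfied, then $a_i$ and $b_i$ have the colors $\sigma_r(2i-1)$ and $\sigma_r(2i)$ in some order, where $r=\Lambda(u)$. So if all $n$ edges are satisfied, $X$ is \emph{rainbow}: it contains each color once. Each $e_i$ is a uniform edge. Hence $X$ fails to be rainbow with probability at most $1/(2k^2)$.

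Let $K_0$ have entry $p$ at pairs of elements of the same color, including the diagonal, and $0$ elsewhere. This is a projection, and $\cP_{K_0}$ picks one uniform element of each color. We smooth it to allow for the exceptional subsets. Put $\gamma=k^{-2}$ and
\[
K=\gamma p\,I+(1-\gamma p)(1-\gamma)K_0.
\]
Let $Y_1$ contain, independently for each color, a uniform element of that color with probability $1-\gamma$, and none otherwise. Its kernel is $(1-\gamma)K_0$. Let $Y_2$ be independent of $Y_1$ and contain each element independently with probability $\gamma p$. Then
\[
\Pr[S\subseteq Y_1\cup Y_2]=\E\prod_{a\in S}\big(\gamma p+(1-\gamma p)\one[a\in Y_1]\big)=\det K_S,
\]
so $Y_1\cup Y_2$ has law $\cP_K$.

Both $(1-\gamma)^k$ and $(1-\gamma p)^N$ are at least $1-1/k$. For a rainbow $X$, the event $\{Y_1=X,\ Y_2=\emptyset\}$ gives $\cP_K(X)\ge p^k(1-1/k)^2$. For any $X$ of size $k$, the event $\{Y_1=\emptyset,\ Y_2=X\}$ gives $\cP_K(X)\ge p^k\gamma^{2k}(1-1/k)$. Therefore
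\[
\ell(\cP_K)\le H+2\log\frac k{k-1}+\frac{4k\log k}{2k^2}\le H+1.\tag*{\qed}
\]

\section{Matrix inequalities for stable polynomials}\label{sec:stable}

Call a polynomial \emph{admissible} if it is nonzero, multi-affine and stable, and has nonnegative coefficients. An admissible polynomial is positive at every $z>0$. Its nonzero partial derivatives are admissible.

\begin{lemma}\label{lem:model}
Let $g$ be admissible, $z>0$ and $x,y\in\R^N$. There are real symmetric matrices $A,B$ such that
\begin{equation}\label{eq:model}
g(z+sx+ty)=g(z)\det(I+sA+tB).
\end{equation}
For $c\ge0$, if $y\ge-cz$ then $B\succeq-cI$, and if $y\le cz$ then $B\preceq cI$. The same holds for $x$ and $A$.
\end{lemma}

\begin{proof}
The representation follows from Fact~\ref{fact:sr}(iv) and Fact~\ref{fact:hv}. Suppose that $y\ge-cz$ and that $B$ has an eigenvalue $-b<-c$. Then $g(z+y/b)=0$, although $z+y/b\ge(1-c/b)z>0$. This is impossible. Replacing $y$ by $-y$ gives the other bound.
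\end{proof}

We say that $(A,B)$ \emph{represents} $(x,y)$ at $z$. The matrices depend on the pair $(x,y)$. To pass between different pairs we use the symmetric multilinear forms
\[
\tau_j(x_1,\dots,x_j)=\frac{(-1)^{j-1}}{(j-1)!}\,D^j\log g(z)[x_1,\dots,x_j],
\]
which depend only on $g$ and $z$. Expanding the logarithm of~\eqref{eq:model} shows that $\tau_j$, evaluated at $j$ copies of $sx+ty$, equals $\tr(sA+tB)^j$. Comparing coefficients gives
\begin{equation}\label{eq:traces}
\begin{gathered}
\tau_1(x)=\ip{\nabla\log g(z)}{x}=\tr A,\qquad\tau_2(x,y)=\tr AB,\qquad\tau_3(x,x,y)=\tr A^2B,\\
\tau_4(x,x,x,x)=\tr A^4,\qquad\tau_4(x,x,y,y)=\tfrac13\big(2\tr A^2B^2+\tr ABAB\big).
\end{gathered}
\end{equation}
In particular $\tau_2$ is positive semidefinite, so \emph{$\log g$ is concave on the positive orthant}. Define the Euclidean seminorm
\[
\|x\|_{g,z}=\tau_2(x,x)^{1/2}=\|A\|_F.
\]
We drop $g$ from the notation when it is clear.

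\begin{lemma}\label{lem:tools}
Let $g$ be admissible, $z>0$ and $x\in\R^N$.
\begin{enumerate}
\item[(a)] If $x\ge0$, then $\|x\|_z\le\ip{\nabla\log g(z)}x$.
\item[(b)] If $z'\ge\alpha z$ with $0<\alpha\le1$, then $\|x\|_{z'}\le\alpha^{-1}\|x\|_z$ and $\nabla\log g(z')\le\alpha^{-1}\nabla\log g(z)$.
\item[(c)] If $h=\partial^Sg$ is nonzero, then $\nabla\log h(z)\le\nabla\log g(z)$ and
\[
\big|\ip{\nabla\log h(z)-\nabla\log g(z)}x\big|\le\sqrt{|S|}\;\|x\|_{g,z}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Here $A\succeq0$, so $\|A\|_F\le\tr A$.

(b) Let $(A,B)$ represent $(x,z'-z)$ at $z$. Since $z'-z\ge-(1-\alpha)z$, we have $I+B\succeq\alpha I$. Setting $t=1$ in~\eqref{eq:model} gives
\[
g(z'+sx)=g(z')\det(I+s\tilde A),\qquad\tilde A=(I+B)^{-1/2}A(I+B)^{-1/2}.
\]
Thus $\|x\|_{z'}=\|\tilde A\|_F\le\alpha^{-1}\|A\|_F$. If $x=\be_a$, then $A\succeq0$ and $\tr\tilde A\le\alpha^{-1}\tr A$. This is the gradient bound.

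(c) First let $S=\{a\}$, and let $(A,B)$ represent $(x,\be_a)$ at $z$. As $g$ is multi-affine,
\[
g(z+sx)+t\,h(z+sx)=g(z)\det(I+sA+tB).
\]
At $s=0$ this has degree exactly one in $t$. So $B=\kappa ww^\top$ for a unit vector $w$ and some $\kappa>0$. The coefficient of $t$ gives $h(z+sx)=h(z)\det(I+sA')$, where $A'$ is the compression of $A$ to $w^\perp$. Therefore
\begin{align*}
d&:=\ip{\nabla\log g(z)-\nabla\log h(z)}x=\tr A-\tr A'=w^\top Aw,\\
d^2&\le\|A\|_F^2-\|A'\|_F^2=\|x\|_{g,z}^2-\|x\|_{h,z}^2.
\end{align*}
If $x\ge0$, then $A\succeq0$ and $d\ge0$.

For general $S$, differentiate one variable at a time. The squares of the resulting differences $d_1,\dots,d_{|S|}$ sum to at most $\|x\|_{g,z}^2$, by telescoping. Cauchy--Schwarz gives the stated bound. Taking $x$ to be a basis vector gives the gradient inequality.
\end{proof}

\section{A level-one inequality}\label{sec:levelone}

Fix an admissible $g$ and a point $z>0$, and write $\|\cdot\|$ for $\|\cdot\|_{g,z}$. Expectations in this section are uniform. The dimension $M$ is arbitrary.

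\begin{lemma}\label{lem:levelone}
Let $F:[k]^M\to\R^N$ satisfy $F(\omega)\ge0$ and $\tau_1(F(\omega))\le1$ for all $\omega$, and $\E F\le z/k$. Suppose that every level-one component has $\E\|F_j\|^2\le k^{-2}$. Then
\[
W:=\sum_j\E\|F_j\|^2\le(4/k)^{1/3}.
\]
\end{lemma}

\begin{proof}
Let $G(\omega)=\sum_jF_j(\omega_j)$. By orthogonality, $W=\E\,\tau_2(G,F)$. Fix $\omega$ and let $(A,B)$ represent $(G(\omega),F(\omega))$. Then $B\succeq0$ and $\tr B\le1$, so $\tr AB\le\|A\|_{\mathrm{op}}\le(\tr A^4)^{1/4}$. By Jensen's inequality, $W^4\le\E\,\tau_4(G,G,G,G)$. The terms $F_j(\omega_j)$ are independent with mean zero. Hence
\begin{equation}\label{eq:fourth}
W^4\le\sum_j\E\,\tau_4(F_j,F_j,F_j,F_j)+3\sum_{i\ne j}\E\,\tau_4(F_i,F_i,F_j,F_j),
\end{equation}
where the second sum is over ordered pairs.

For the first sum, each value satisfies $\|F_j(c)\|^2\le k\,\E\|F_j\|^2\le1/k$. Since $\tr A^4\le\|A\|_F^4$, the first sum is at most $W/k$.

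For the second sum, fix $x\in\R^N$ and consider the quadratic form $Q_x(y)=\tau_4(x,x,y,y)$. Cauchy--Schwarz gives $|\tr ABAB|\le\|AB\|_F^2=\tr A^2B^2$. So by~\eqref{eq:traces}, whenever $(A,B)$ represents $(x,y)$,
\[
0\le Q_x(y)\le\tr A^2B^2.
\]
Thus $Q_x$ is positive semidefinite, and orthogonality gives $\sum_j\E\,Q_x(F_j)\le\E\,Q_x(F)$.

For $y=F(\omega)$ we have $0\preceq B\preceq I$. So $Q_x(F(\omega))\le\tr A^2B=\tau_3(x,x,F(\omega))$. The right side is linear in $F(\omega)$, and hence $\E\,Q_x(F)\le\tau_3(x,x,\E F)$. Now represent the pair $(x,\E F)$. Its second matrix is at most $I/k$, by Lemma~\ref{lem:model}. So $\tau_3(x,x,\E F)\le\|x\|^2/k$. We have shown that
\[
\sum_j\E\,Q_x(F_j)\le\|x\|^2/k\qquad\text{for every }x.
\]
Apply this with $x=F_i(\omega_i)$, average over $\omega_i$, and sum over $i$. The second sum in~\eqref{eq:fourth} is then at most $W/k$. Altogether $W^4\le4W/k$.
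\end{proof}

\section{The next item is almost unbiased}\label{sec:bias}

We return to the random subset $X$ of Section~\ref{sec:reduction}. In this section and the next, $\mu$ is an optimal SR distribution for $\cS_\Gamma$ and $g$ is its generating polynomial. By Lemma~\ref{lem:marginals},
\begin{equation}\label{eq:normal}
g(\one)=1,\qquad\nabla\log g(\one)=p\one.
\end{equation}

Given $u$, all $k$ items have the same law. Define
\[
\rho_u=k\,\E\big[\be_{a_1}/p\ \big|\ u\big],\qquad\zeta_u=\one+\rho_u.
\]
Each item is uniform on the ground set, so $\E_u\rho_u=\one$.

Let $\cF_i$ be the information consisting of $u$ and $(e_j,\theta_j,\omega^j,\bar\omega^j)$ for $j\le i$. Given $\cF_i$, the items $a_{i+1}$ and $b_{i+1}$ have the same law. Their \emph{bias} is
\[
\Delta_i=\E\big[\be_{a_{i+1}}/p\ \big|\ \cF_i\big]-\rho_u/k.
\]
It satisfies $\E[\Delta_i\mid u]=0$.

\begin{theorem}\label{thm:bias}
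Let $k$ be large and $\val(\Gamma)\le k^{-3}$. If $s=k-2i\ge k^{14/15}$, then
\[
\E\|\Delta_i\|_{\zeta_u}^2\le\frac{C}{s\,k^{1/3}}.
\]
\end{theorem}

\subsection{Decoding influential coordinates}

For $v\in V$ and $u\in U$, define functions on $[k]^\Sigma$ and on words by
\[
f^v(y)=\frac1p\,\E_\theta\,\be_{(v,\theta,y)},\qquad F^u(\omega)=\E_{e=(u,v)}\,f^v(\omega\circ\iota_e).
\]
Here $\theta$ is a uniform tag and $e$ is a uniform edge at $u$.

Since $\zeta_u\ge\one$, equation~\eqref{eq:normal} and Lemma~\ref{lem:tools}(b) give $\nabla\log g(\zeta_u)\le p\one$. With Lemma~\ref{lem:tools}(a), we obtain the following for all $a$, $y$ and $\omega$:
\begin{equation}\label{eq:bounded}
\|\be_a/p\|_{\zeta_u}\le1,\qquad\|f^v(y)\|_{\one}\le1,\qquad\|F^u(\omega)\|_{\zeta_u}\le\ip{\nabla\log g(\zeta_u)}{F^u(\omega)}\le1.
\end{equation}
Also $F^u\ge0$ and $\E F^u=\rho_u/k\le\zeta_u/k$. Let
\[
W_u=\sum_{q\in[L]\times[2]}\E\|F^u_q\|_{\zeta_u}^2
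\]
be the level-one weight of $F^u$. By~\eqref{eq:bounded}, $W_u\le1$.

\begin{lemma}\label{lem:decode}
If $k$ is large and $\val(\Gamma)\le k^{-3}$, then $\E_uW_u\le2k^{-1/3}$.
\end{lemma}

\begin{proof}
Call $u$ \emph{heavy} if $\E\|F^u_q\|^2_{\zeta_u}>k^{-2}$ for some coordinate $q$. For every other $u$, Lemma~\ref{lem:levelone} at the point $\zeta_u$ gives $W_u\le(4/k)^{1/3}$. It suffices to show that at most a $1/k$ fraction of $U$ is heavy.

Put $I_v(j)=\E\|f^v_j\|^2_{\one}$ for $j\in\Sigma$. These numbers do not depend on $u$, and $\sum_jI_v(j)\le1$ by~\eqref{eq:bounded}. Label each $v$ at random, choosing $j$ with probability at least $I_v(j)$. For a heavy $u$, fix a coordinate $q=(r,\beta)$ that witnesses this, and give $u$ the label $r$. Label the other vertices arbitrarily.

We have $F^u_q=\E_e\,f^v_{\iota_e^{-1}(q)}$, where a term is zero if $q$ is not in the image of $\iota_e$. By convexity and the inequality $\|\cdot\|_{\zeta_u}\le\|\cdot\|_{\one}$,
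\[
k^{-2}<\E\|F^u_q\|_{\zeta_u}^2\le\E_e\,I_v\big(\iota_e^{-1}(q)\big).
\]
The edge $e$ is satisfied when $v$ receives the label $\iota_e^{-1}(q)$. So the expected fraction of satisfied edges at a heavy $u$ exceeds $k^{-2}$. Hence $k^{-2}\Pr[u\text{ is heavy}]\le\val(\Gamma)\le k^{-3}$.
\end{proof}

\subsection{Sampling a pair from the unused colors}

Let $R$ be a uniform subset of $[k]$ of size $s\ge2$. For $f:[k]^2\to\R$, define
\[
(Tf)(R)=\frac{1-1/k}{s(s-1)}\sum_{\substack{c,c'\in R\\c\ne c'}}f(c,c')+\frac1{ks}\sum_{c\in R}f(c,c).
\]
This is the expectation of $f$ at a pair produced by step~3 of the reduction, when $R$ is the set of unused colors. The operator $T$ fixes constants, and $\E_R(Tf)=\E f$.

\begin{lemma}\label{lem:pair}
Let $f$ have mean zero, with Hoeffding decomposition $f(c,c')=f_1(c)+f_2(c')+\psi(c,c')$. Then
\[
\E(Tf)^2\le\frac4s\big(\E f_1^2+\E f_2^2\big)+\frac{Ck^2}{s^4}\,\E\psi^2.
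\]
\end{lemma}

\begin{proof}
For any $\phi:[k]\to\R$ with sum zero, the variance formula for sampling without replacement gives
\begin{equation}\label{eq:sample}
\E\Big(\sum_{c\in R}\phi(c)\Big)^2=\frac{s(k-s)}{k(k-1)}\sum_c\phi(c)^2\le\frac sk\sum_c\phi(c)^2.
\end{equation}
For $j=1,2$ we have $Tf_j=\frac1s\sum_{c\in R}f_j(c)$, so $\E(Tf_j)^2\le\E f_j^2/s$. It remains to prove that $\E(T\psi)^2\le Ck^2s^{-4}\E\psi^2$.

View $\psi$ as a matrix. Its rows and columns sum to zero. The matrix $\chi(c,c')=\one[c=c']-1/k$ has the same property, and $T\chi=0$. Subtracting from $\psi$ its orthogonal projection on $\chi$ leaves $T\psi$ unchanged and does not increase the norm. So we may assume that $\tr\psi=0$.

Write $T\psi=\kappa_1Z_1+\kappa_2Z_2$, where
\[
Z_1=\sum_{c,c'\in R}\psi(c,c'),\qquad Z_2=\sum_{c\in R}\psi(c,c),\qquad|\kappa_1|,|\kappa_2|\le2/s^2.
\]
By~\eqref{eq:sample}, $\E Z_2^2\le\|\psi\|_F^2$. Next,
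\[
\E Z_1^2=\sum_{c,c',d,d'}\psi(c,c')\,\psi(d,d')\,\Pr[c,c',d,d'\in R].
\]
The probability lies in $[0,1]$ and depends only on the pattern of equalities among the four indices. By M\"obius inversion, it is a linear combination, with $O(1)$ coefficients, of the indicators that the indices are constant on the blocks of a given partition of the four positions.

A partition with a singleton block contributes zero, because rows and columns sum to zero. The partition $\{c,c'\},\{d,d'\}$ contributes $(\tr\psi)^2=0$. The three remaining partitions contribute
\[
\sum_{c,c'}\psi(c,c')^2,\qquad\sum_{c,c'}\psi(c,c')\psi(c',c),\qquad\sum_c\psi(c,c)^2.
\]
Each is at most $\|\psi\|_F^2$ in absolute value. So $\E Z_1^2\le C\|\psi\|_F^2$. The identity $\|\psi\|_F^2=k^2\E\psi^2$ finishes the proof.
\end{proof}

By taking coordinates, the lemma also holds for vector-valued $f$, with squares replaced by any squared Euclidean seminorm.

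\subsection{Proof of Theorem~\ref{thm:bias}}

Fix $u$ and write $\|\cdot\|$ for $\|\cdot\|_{\zeta_u}$. Let $R_r=[k]\setminus\sigma_r([2i])$. The sets $R_1,\dots,R_L$ are independent uniform subsets of size $s$, and they are determined by $\cF_i$.

Given $\cF_i$, the edge $e_{i+1}$, the tag $\theta_{i+1}$ and the $L$ pairs of $\omega^{i+1}$ are independent. The edge is uniform at $u$. The $r$th pair has the law described by $T$ with $R=R_r$. The tag is within total variation distance $n/k^3$ of uniform. By~\eqref{eq:bounded},
\begin{equation}\label{eq:delta}
\Delta_i=(T^{\otimes L}F^u)(R_1,\dots,R_L)-\E F^u+\xi,\qquad\|\xi\|\le2n/k^3=k^{-2}.
\end{equation}

Decompose $F^u=\sum_{Q\subseteq[L]}F^u_Q$, treating each pair as one coordinate. Since $T$ fixes constants and preserves means, the functions $T^{\otimes L}F^u_Q$ are pairwise orthogonal.

The sets $Q=\{r\}$ contribute at most $4W_u/s+Ck^2/s^4$ to the expected squared norm. This follows from Lemma~\ref{lem:pair} and the bound $\E\|F^u\|^2\le1$.

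Since $s\ge k^{14/15}$ and $k$ is large, Lemma~\ref{lem:pair} also shows that $T$ has squared operator norm at most $4/s$ on functions of mean zero. So the sets with $|Q|\ge2$ contribute at most $(4/s)^2\le16k^2/s^4$.

Combining these bounds with~\eqref{eq:delta} gives
\[
\E\big[\|\Delta_i\|^2\ \big|\ u\big]\le\frac{8W_u}s+\frac{Ck^2}{s^4}+2k^{-4}.
\]
Average over $u$, apply Lemma~\ref{lem:decode}, and note that $k^2/s^3\le k^{-4/5}$. \qed

\section{Putting it all together -- Proof of Theorem~\ref{thm:soundness}}\label{sec:soundness}

\begin{restate}{thm:soundness}
If $k$ is large and $\val(\Gamma)\le k^{-3}$, then $\cS_\Gamma$ has $\lsr\ge H+k-O(k^{14/15}\log k)$.
\end{restate}

Put $\eta=k^{-1/15}$. For $0\le i\le n$, define
\[
t_i=1-\frac in,\qquad z^i=\eta\one+t_i\rho_u,\qquad g_i=\partial^{\{a_1,b_1,\dots,a_i,b_i\}}g,\qquad\Psi_i=\log g_i(z^i).
\]
The optimal distribution has finite loss, so $\mu(X)>0$ for every outcome $X$. Hence each $g_i$ is admissible. All four quantities are determined by $\cF_i$.

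\paragraph{The endpoints.}
The constant term of $g_n$ is $\mu(X)$, and its other coefficients are nonnegative. So
\begin{equation}\label{eq:end}
\log\mu(X)\le\Psi_n.
\end{equation}
By concavity, $\log g$ lies below its tangent plane at $\one$. With~\eqref{eq:normal} and $\E\rho_u=\one$, this gives
\begin{equation}\label{eq:start}
\E\Psi_0\le\E\,\ip{p\one}{\eta\one+\rho_u-\one}=\eta k.
\end{equation}

\paragraph{One step.}
Fix $i<n$, and write $a=a_{i+1}$ and $b=b_{i+1}$. We have $g_{i+1}/g_i=(\partial_a\log g_i)(\partial_b\log\partial_ag_i)$. By Lemma~\ref{lem:tools}(c), the second factor is at most $\partial_b\log g_i$. Therefore
\begin{equation}\label{eq:step}
\Psi_{i+1}-\Psi_i\le\log\big(\partial_a\log g_i(z^{i+1})\big)+\log\big(\partial_b\log g_i(z^{i+1})\big)+\log\frac{g_i(z^{i+1})}{g_i(z^i)}.
\end{equation}
Call the step \emph{early} if $t_{i+1}\ge\eta$, and \emph{late} otherwise. There are at most $\eta n+1$ late steps.

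\paragraph{Late steps.}
Since $z^{i+1}\ge\eta\one$, parts (c) and (b) of Lemma~\ref{lem:tools} give
\[
\nabla\log g_i(z^{i+1})\le\nabla\log g(z^{i+1})\le(p/\eta)\one.
\]
The last term of~\eqref{eq:step} is at most zero, because $z^{i+1}\le z^i$. Thus
\begin{equation}\label{eq:late}
\Psi_{i+1}-\Psi_i\le2\log p+2\log(1/\eta)=2\log p-2+O(\log k).
\end{equation}

\paragraph{Early steps.}
Let $\lambda=\nabla\log g_i(z^i)$. We have $z^{i+1}\ge\alpha z^i$ for $\alpha=t_{i+1}/t_i$, and $\log(1/\alpha)\le1/(\eta n)$. Apply Lemma~\ref{lem:tools}(b) to $g_i$, and then use $\log x\le x-1$ with $x=\lambda_a/p$. This gives
\[
\log\big(\partial_a\log g_i(z^{i+1})\big)\le\log\lambda_a+\frac1{\eta n}\le\log p-1+\frac{\lambda_a}p+\frac1{\eta n}.
\]
The same bound holds for $b$. By concavity of $\log g_i$, the last term of~\eqref{eq:step} is at most $\ip\lambda{z^{i+1}-z^i}=-\frac2k\ip\lambda{\rho_u}$. Hence
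\[
\Psi_{i+1}-\Psi_i\le2\log p-2+\frac2{\eta n}+\Big\langle\lambda,\ \frac{\be_a}p+\frac{\be_b}p-\frac{2\rho_u}k\Big\rangle.
\]
The vector $\lambda$ is determined by $\cF_i$. So the conditional expectation of the inner product given $\cF_i$ is $2\ip\lambda{\Delta_i}$.

The vector $\nabla\log g(z^i)$ depends only on $u$, and $\E[\Delta_i\mid u]=0$. We may therefore subtract this vector from $\lambda$ without changing the expectation. By Lemma~\ref{lem:tools}(c),
\[
\E\ip\lambda{\Delta_i}=\E\,\ip{\nabla\log g_i(z^i)-\nabla\log g(z^i)}{\Delta_i}\le\sqrt k\;\E\|\Delta_i\|_{g,z^i}.
\]
Since $t_i\ge\eta$, we have $z^i\ge\eta\zeta_u$ and $k-2i=kt_i\ge\eta k=k^{14/15}$. Lemma~\ref{lem:tools}(b) and Theorem~\ref{thm:bias} now give
\[
\E\ip\lambda{\Delta_i}\le\frac{\sqrt k}\eta\left(\frac C{\eta k^{4/3}}\right)^{1/2}=O\big(\eta^{-3/2}k^{-1/6}\big)=O(\eta).
\]
As $1/(\eta n)=O(\eta)$ too, every early step satisfies
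\begin{equation}\label{eq:early}
\E[\Psi_{i+1}-\Psi_i]\le2\log p-2+O(\eta).
\end{equation}

\paragraph{Summing the steps.}
Add~\eqref{eq:late} and~\eqref{eq:early} over the $n=k/2$ steps, and use~\eqref{eq:end} and~\eqref{eq:start}. We get
\[
-\lsr=\E\log\mu(X)\le k\log p-k+O(\eta k\log k).
\]
Since $H=-k\log p$ and $\eta k=k^{14/15}$, this proves Theorem~\ref{thm:soundness}, and with it Theorem~\ref{thm:main}. \qed

\section{Large subsets -- Proof of Theorem~\ref{thm:large}}\label{sec:large}

We take a product of many copies of a hard instance and sample from it.

Let $(X_t)_{t\in\mathbb Z_{m_0}}$ be an instance from Theorem~\ref{thm:main}, with parameters $k_0$, $N_0$ and $H_0$. Choose the constant $k_0$ so that $k_0^{15/16}+3\le\eps k_0$. Put $J=N_0^{\lceil1/c\rceil}$. The new ground set is $[N_0]\times[J]$, of size $N=JN_0$.

A \emph{batch} is generated by choosing independent uniform shifts $s_1,\dots,s_J\in\mathbb Z_{m_0}$. It consists of the $m_0$ subsets
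\[
\bigcup_{j=1}^J\big(X_{t+s_j}\times\{j\}\big),\qquad t\in\mathbb Z_{m_0}.
\]
The new training set is the union of $N^5$ independent batches. It is $k$-uniform with $k=Jk_0\ge N^{1-c}$, and $H=JH_0$.

\paragraph{The Yes case.}
Take the direct sum of $J$ copies of a kernel of loss at most $H_0+1$. For every choice of the shifts, its loss is at most $J(H_0+1)\le H+\eps k$.

\paragraph{The No case: a fixed kernel.}
Let $\mathcal N$ be the set of symmetric matrices with entries in $\frac1{4N^3}\mathbb Z$ and eigenvalues in $[\frac1{4N},1-\frac1{4N}]$. Then $\log|\mathcal N|=O(N^2\log N)$. Fix $K'\in\mathcal N$.

Each subset in a batch has the law of a union $X=X^1\cup\dots\cup X^J$ of independent uniform training subsets, one in each copy. For $Y\sim\cP_{K'}$, let $Y^j$ be the part of $Y$ in copy $j$. The chain rule gives
\[
-\log\cP_{K'}(X)=\sum_{j=1}^J-\log\Pr\big[Y^j=X^j\ \big|\ Y^1=X^1,\dots,Y^{j-1}=X^{j-1}\big].
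\]
The $j$th conditional law is SR by Fact~\ref{fact:sr}, and it is independent of $X^j$. So each term has expectation at least $H_0+k_0-k_0^{15/16}$.

We will use the following observation. If a kernel $K$ has eigenvalues in $[\gamma,1-\gamma]$, then all singular values of $K-I_{\bar X}$ are at least $\gamma$. Indeed, this matrix is the sum of $K-I/2$, which has norm at most $1/2-\gamma$, and one half of an orthogonal matrix.

It follows that $-\log\cP_{K'}(X)\in[0,N\log(4N)]$. By Hoeffding's inequality over the batches, the loss of $K'$ falls more than $1$ below its expectation with probability at most $\exp(-2N^3/\log^2(4N))$. By a union bound, with probability $1-o(1)$,
\begin{equation}\label{eq:net}
\ell(\cP_{K'})\ge J\big(H_0+k_0-k_0^{15/16}\big)-1\qquad\text{for all }K'\in\mathcal N.
\end{equation}

\paragraph{The No case: all kernels.}
Let $K$ be any kernel. Put $\gamma=1/(2N)$ and $K_1=(1-2\gamma)K+\gamma I$. The law $\cP_{K_1}$ is obtained from $\cP_K$ by flipping the membership of each element independently with probability $\gamma$. So $\cP_{K_1}(X)\ge(1-\gamma)^N\cP_K(X)\ge\cP_K(X)/2$ for every $X$.

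Round the entries of $K_1$ to obtain $K'\in\mathcal N$ with $\|K'-K_1\|_{\mathrm{op}}\le1/(4N^2)$. By the observation above, each singular value of $K'-I_{\bar X}$ is at least $1-1/(2N)$ times the corresponding singular value of $K_1-I_{\bar X}$. Hence $\cP_{K'}(X)\ge\cP_{K_1}(X)/2$.

Therefore $\ell(\cP_K)\ge\ell(\cP_{K'})-\log4$. With~\eqref{eq:net}, this gives
\[
\ldpp\ge H+k-Jk_0^{15/16}-3\ge H+(1-\eps)k.
\]
An algorithm that distinguishes the two cases would thus place an NP-hard problem in BPP. \qed

\section{Discussion and open problems}\label{sec:discussion}

On sparse data, no efficient algorithm can guarantee a constant fraction of the benefit of repulsion, unless $\mathrm P=\mathrm{NP}$. This holds even when a very simple DPP captures almost all of that benefit, and even if the learner may use any strongly Rayleigh model. A guarantee for the methods used in practice must therefore rest on assumptions about the data. Our instances are far from being samples of a DPP, so they say nothing about the realizable case.

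The main question left open is the best ratio when elements have constant frequency. Our color classes have $1/p$ elements, and each class meets the long code of every vertex in $V$. The construction thus needs $p$ to tend to zero. For constant $p$, all candidate classes can be enumerated in polynomial time, so the answer may well be different.

Two further questions concern the strength of the theorem. First, Theorem~\ref{thm:large} uses a randomized reduction and covers only DPPs, because its last step needs a small net of models. We do not know whether it holds for all SR distributions. Second, our soundness proof uses stability through Lemma~\ref{lem:model}. It would be interesting to know whether hardness extends to strongly log-concave distributions, which include the uniform distribution on the bases of every matroid.

\end{document}
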